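# Irreducible holonomy algebras of supermanifolds of Riemannian signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible holonomy algebras $\mathfrak g\subset\mathfrak{osp}(p|2m)$, $p,m\ge1$, of Riemannian supermanifolds that are not locally symmetric and whose underlying metric is positive definite. Nothing is assumed about the structure of $\mathfrak g$. Besides five classical series, there are a one-parameter family in dimension $4|4$ and a real form of $D(2,1;2)$ in dimension $4|6$. All these algebras are realized by analytic metrics. In neutral signature we also realize $\mathfrak{osp}(3|2)$ in dimension $4|4$ and an infinite series of simple Lie superalgebras of Cartan type.

**Mathematical subject codes:** 58A50, 53C29, 17B10

## 1. Introduction

Berger [Be] listed the possible irreducible holonomy algebras of Riemannian manifolds that are not locally symmetric, and Bryant [Br1] realized the two exceptional ones, $G_2$ and $\mathfrak{spin}(7)$. Galaev [G1] defined holonomy for supermanifolds, where the same problem arises. The purely odd case is studied in [G2, G3].

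The last section of [G2] proposes to treat the mixed case by restricting curvature tensors to the even and odd parts of the tangent space. This is pursued in [G4] under the assumption that the holonomy algebra is a direct sum of classical simple Lie superalgebras and a center of dimension at most one. The resulting list consists of classical series only, and its realization is left open. Irreducible linear Lie superalgebras need not satisfy this assumption.

Here we solve the classification and realization problems, without that assumption, when the underlying metric is positive definite. It turns out that exceptional holonomy algebras do exist. There are a continuous family of representations of $\mathfrak{su}(2|1)$, a non-semisimple limit of this family, and a representation of $D(2,1;2)$. The simple ones satisfy the assumption of [G4], so the list given there is incomplete. This can be checked from Section 4 alone.

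We use the restriction idea of [G2] and the weak curvature tensors of [Le, G2]. The classification depends neither on the hypothesis about weak skew-Berger algebras stated in [G2] nor on the list of simple Lie superalgebras. Its only substantial external input is the classical description of Riemannian curvature tensors with special holonomy.

The paper is organized as follows. Section 2 contains preliminaries and Section 3 states the Main Theorem. In Section 4 we construct the exceptional algebras. Section 5 treats algebras that have weak curvature tensors supported on only one of the two parts of the tangent space. Section 6 completes the classification, and Section 7 constructs the metrics. Section 8 gives the examples in neutral signature.

## 2. Preliminaries

Let $V=E\oplus\Pi F$ be a real vector superspace, where $E$ has a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$ and $F$ has a symplectic form $\omega$. These forms define a Poisson superbracket on the graded algebra $\mathcal A=\Lambda E\otimes\odot F$. We use the standard identification
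$$\mathfrak{osp}(V)=\mathcal A^2=\Lambda^2E\oplus(E\otimes F)\oplus\odot^2F,$$
with $\mathcal A^2$ acting on $\mathcal A^1=E\oplus F$. For $x,y\in E$ and $\xi,\eta\in F$,
$$(x\xi)(y)=\langle x,y\rangle\xi,\qquad (x\xi)(\eta)=\omega(\xi,\eta)x,\qquad [x\xi,y\eta]=\langle x,y\rangle\xi\eta+\omega(\xi,\eta)xy.\tag{1}$$
An odd element is determined by the linear map $F\to E$ that it defines. The components of an even element $X$ are denoted by $X_E\in\Lambda^2E$ and $X_F\in\odot^2F$.

Symmetric powers are taken in the super sense. We complexify without changing notation, and a bar denotes complex conjugation. Irreducibility of $V$, $E$ or $F$ refers to the real module unless stated otherwise.

For a subalgebra $\mathfrak a\subset\mathcal A^2$ put
$$\mathcal P(\mathfrak a)=\ker(\mathcal A^1\otimes\mathfrak a\to\mathcal A^3),\qquad \mathcal R(\mathfrak a)=\ker(\odot^2\mathfrak a\to\mathcal A^4),$$
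$$\mathcal R^\nabla(\mathfrak a)=(\mathcal A^1\otimes\mathcal R(\mathfrak a))\cap(\mathcal P(\mathfrak a)\otimes\mathfrak a),$$
where the maps are multiplication. By pair symmetry and the Bianchi identities, these are the spaces of weak curvature tensors, curvature tensors, and their algebraic covariant derivatives. The *values* of a tensor are its contractions lying in the last factor $\mathfrak a$. Contraction with a vector maps $\mathcal R(\mathfrak a)$ to $\mathcal P(\mathfrak a)$, so $\mathcal P(\mathfrak a)=0$ implies $\mathcal R(\mathfrak a)=0$.

The values of $\mathcal R(\mathfrak a)$ span an ideal. If this ideal is $\mathfrak a$, then $\mathfrak a$ is a *Berger superalgebra*. It is *non-symmetric* if $\mathcal R^\nabla(\mathfrak a)\ne0$. We recall three facts from [G1]:

- A holonomy algebra is a Berger superalgebra, and it contains the values of the curvature and its covariant derivatives.
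- It is non-symmetric if the supermanifold is not locally symmetric.
- It annihilates the curvature tensor if the supermanifold is locally symmetric.

**Theorem 2.1** ([Be, Si, Al]). *Let $E$ be Euclidean and $\mathfrak h\subset\mathfrak{so}(E)$ irreducible. A non-trivial irreducible component of the complexified module $\mathcal R(\mathfrak h)$ is one of the following:*

1. *the module generated by $e^2$, where $e$ is the highest root vector of a simple ideal;*
2. *the trace-free Ricci component for the standard representation of $\mathfrak h=\mathfrak{so}(n)$, $n\ge4$, or $\mathfrak h=\mathfrak u(n)$, $n\ge2$.*

The next lemma is the usual splitting property of weak curvature tensors.

**Lemma 2.2.** *Let $W$ be an orthogonal or symplectic vector space, and let $\mathfrak a\subset\mathcal A^2(W)$ preserve an orthogonal decomposition $W=W_1\oplus W_2$. Put $\mathfrak a_i=\mathfrak a\cap\mathcal A^2(W_i)$. Then $\mathcal P(\mathfrak a)=\mathcal P(\mathfrak a_1)\oplus\mathcal P(\mathfrak a_2)$ and $\mathcal P(\mathfrak a_i)\subset W_i\otimes\mathfrak a_i$.*

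*Proof.* Take the components of the defining relation in $W_1\mathcal A^2(W_2)$ and $W_2\mathcal A^2(W_1)$. $\Box$

In the rest of this section, and in Sections 5 and 6, $E$ is Euclidean, $E,F\ne0$, and $\mathfrak g\subset\mathfrak{osp}(V)$ is irreducible. We write
$$\mathfrak h=\mathfrak g_{\bar0}|_E,\qquad \mathfrak k=\mathfrak g_{\bar0}|_F,\qquad \mathfrak n_E=\mathfrak g\cap\Lambda^2E,\qquad \mathfrak n_F=\mathfrak g\cap\odot^2F,$$
and denote the center of $\mathfrak g_{\bar0}$ by $\mathfrak z$. The letters $W,W'$ stand for $E,F$ in either order. Irreducibility gives $\mathfrak g_{\bar1}W=W'$.

**Lemma 2.3.** *There is $\varphi\in\mathfrak g_{\bar0}^*$ with $\varphi([Q,Q])>0$ for every non-zero real $Q\in\mathfrak g_{\bar1}$. There is $Z\in\mathfrak g_{\bar0}$ such that $Z_F$ is a positive definite quadric. Every real $\mathfrak g_{\bar0}$-submodule of $E$ or $F$ is non-degenerate.*

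*Proof.* Write $Q=\sum x_i\xi_i$ with $x_i$ orthonormal. Then $[Q,Q]_F=\sum\xi_i^2$. For $\varphi$ take the trace of the $F$-component with respect to a Euclidean metric on $F$. For $Z$ take the sum of the elements $[Q,Q]$ over a basis of $\mathfrak g_{\bar1}$. The radical of an invariant subspace of $F$ is invariant and isotropic, so the definite form $\omega(Z\xi,\xi)$ vanishes on it. Hence the radical is zero. $\Box$

Consequently $\mathfrak g_{\bar0}$ is reductive and acts completely reducibly. Its center preserves Euclidean metrics on $E$ and $F$. In particular, $\dim\mathfrak z|_W\le1$ if $W$ is irreducible.

**Lemma 2.4.** *If $W_1\subset W$ is a real $\mathfrak g_{\bar0}$-submodule and $\mathfrak g_{\bar1}\cap(W_1\otimes W')\ne0$, then $W_1=W$.*

*Proof.* Put $W_2=W_1^\perp$ and $W_2'=\mathfrak g_{\bar1}W_2$. Let $I\subset\mathfrak g$ be the annihilator of $W_2\oplus W_2'$. Suppose that $Q,Q'$ are odd and $QW_2=0$. Then
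$$QQ'W_2=[Q,Q']W_2\subset W_1\cap W_2=0.$$
Thus $I_{\bar1}=\{Q:QW_2=0\}\ne0$, and this gives $[I_{\bar0},\mathfrak g_{\bar1}]\subset I$. Also $[Q,Q']W_2'=QQ'W_2'$ lies in both $W_2'$ and $(W_2')^\perp$, so $[Q,Q']\in I$. Hence $I$ is a non-zero ideal. Its common kernel is zero by irreducibility, so $W_2=0$. $\Box$

**Lemma 2.5.** *A non-zero graded $\mathfrak g$-submodule of $\odot^2\mathfrak g$ has non-zero projection to $\odot^2\mathfrak g_{\bar0}$.*

*Proof.* Suppose that the projection is zero. Let $\sum X_aQ_a$ be an odd element of the submodule, where $X_a$ is a basis of $\mathfrak g_{\bar0}$. Acting by an odd $Q$ gives $\sum X_a[Q,Q_a]=0$. Evaluate this quadratic form at $\psi\in\mathfrak g_{\bar0}^*$ close to $\varphi$. The form $\psi([\cdot,\cdot])$ on $\mathfrak g_{\bar1}$ is non-degenerate, so $\sum\psi(X_a)Q_a=0$. Hence all $Q_a$ vanish.

The submodule therefore consists of elements $\sum r^{cd}Q_cQ_d$ annihilated by $\mathfrak g_{\bar1}$. Applying $\varphi$ to $\sum r^{cd}[Q,Q_c]Q_d=0$ shows that they are zero. $\Box$

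## 3. The Main Theorem

The notation for the classical algebras follows [G4]. The algebra $\mathfrak u(r|s_1,s_2)$ is the centralizer in $\mathfrak{osp}(V)$ of an orthogonal complex structure, with $E=\mathbb C^r$ and $F=\mathbb C^{s_1,s_2}$. The algebra $\mathfrak{hosp}(r|k)$ is the centralizer of an orthogonal quaternionic structure, with $E=\mathbb H^r$ and $F=\mathbb H^k$. The algebras $\mathfrak g_t$ and $\mathfrak d$ are defined in Section 4.

**Theorem 3.1.** *Let $E$ be Euclidean, let $E,F\ne0$, and let $\mathfrak g\subset\mathfrak{osp}(V)$ be an irreducible subalgebra. The following are equivalent.*

1. *$\mathfrak g$ is the holonomy algebra of a Riemannian supermanifold that is not locally symmetric.*
2. *$\mathfrak g$ is a non-symmetric Berger superalgebra.*
3. *$\mathfrak g$ is conjugate to an algebra of Table 1.*

*The supermanifold may be chosen real analytic.*

**Table 1.** Here $p,m,r,k\ge1$ and $s=s_1+s_2\ge1$.

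| | $\mathfrak g$ | $\mathfrak g_{\bar0}$ | $\dim V$ | restriction |
|---|---|---|---|---|
| 1 | $\mathfrak{osp}(p\vert2m)$ | $\mathfrak{so}(p)\oplus\mathfrak{sp}(2m,\mathbb R)$ | $p\vert2m$ | |
| 2 | $\mathfrak u(r\vert s_1,s_2)$ | $\mathfrak u(r)\oplus\mathfrak u(s_1,s_2)$ | $2r\vert2s$ | |
| 3 | $\mathfrak{su}(r\vert s_1,s_2)$ | $\mathfrak s(\mathfrak u(r)\oplus\mathfrak u(s_1,s_2))$ | $2r\vert2s$ | $r+s\ge3$ |
| 4 | $\mathfrak{hosp}(r\vert k)$ | $\mathfrak{sp}(r)\oplus\mathfrak{so}^*(2k)$ | $4r\vert4k$ | |
| 5 | $\mathfrak{hosp}(r\vert k)\oplus\mathfrak{sp}(1)$ | $\mathfrak{sp}(r)\oplus\mathfrak{so}^*(2k)\oplus\mathfrak{sp}(1)$ | $4r\vert4k$ | |
| 6 | $\mathfrak g_t$ | $\mathfrak{sp}(1)\oplus\mathbb R$ | $4\vert4$ | $t\ge0$, $t\ne1$ |
| 7 | $\mathfrak d$ | $\mathfrak{so}(4)\oplus\mathfrak{sl}(2,\mathbb R)$ | $4\vert6$ | |

**Remark 3.2.** The algebras $\mathfrak g_t$ are pairwise non-conjugate, so uncountably many irreducible holonomy representations occur in dimension $4|4$. For $t>0$ we have $\mathfrak g_t\simeq\mathfrak{su}(2|1)$. For $t=0$ we get the semidirect sum of $\mathfrak{sp}(1)$ and a Heisenberg superalgebra of dimension $1|4$. The algebra $\mathfrak d$ is a real form of $D(2,1;2)$.

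The implication $1\Rightarrow2$ is in [G1]. We prove $2\Rightarrow3$ in Sections 5 and 6, and $3\Rightarrow1$ in Section 7.

## 4. Exceptional Berger superalgebras

Let $\dim E=4$. Over $\mathbb C$, or over $\mathbb R$ in signature $(2,2)$, write $E=A\otimes B$, where $A,B$ are planes with symplectic forms $\epsilon$. We identify $\odot^2B$ with $\mathfrak{sl}(B)$ by $bb'=\epsilon(b',\cdot)b+\epsilon(b,\cdot)b'$, and similarly for $A$.

On $B\otimes F\simeq\operatorname{Hom}(B,F)$ define bilinear operations as follows. For $m=b\xi$ and $m'=b'\xi'$ put
$$(m,m')=\epsilon(b,b')\omega(\xi,\xi'),\qquad \pi(m,m')=\omega(\xi,\xi')bb',\qquad \mu(m,m')=\epsilon(b,b')\xi\xi',$$
and $[m,m']=\mu(m,m')-\frac12\pi(m,m')$. Thus $\mu(m,m')$ is the $2\times2$ minor of two columns with entries in $F$. From (1),
$$[am,a'm']=-\tfrac12(m,m')\,aa'+\epsilon(a,a')[m,m'].\tag{2}$$
The identity $\sum_{\rm cyc}\epsilon(b,b')b''=0$ gives
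$$[m,m']m''=-\tfrac12\sum_{\rm cyc}\pi(m,m')m''-\tfrac12(m',m'')m+\tfrac12(m,m'')m'.$$
This proves the following lemma.

**Lemma 4.1.** *Let $M\subset B\otimes F$. The space $\mathfrak{sl}(A)\oplus[M,M]\oplus(A\otimes M)$ is a subalgebra if and only if*
$$\sum_{\rm cyc}\pi(m,m')m''\in M\quad\text{for all }m,m',m''\in M.\tag{3}$$

For odd elements, $\operatorname{str}(QQ')$ is a non-zero constant times the product form on $E\otimes F$. Invariance of the supertrace therefore gives
$$\operatorname{str}(X[m,m'])=c\,(Xm,m'),\qquad X\in\mathfrak{sl}(B)\oplus\mathfrak{sp}(F),\tag{4}$$
with a constant $c\ne0$.

**The family $\mathfrak g_t$.** Let $E=F=\mathbb H$, and denote left and right multiplications by $L_q,R_q$. For $t\ge0$, $t\ne1$, put
$$\omega(\xi,\eta)=\langle t\,i\xi+\xi i,\eta\rangle.$$
Let $Q_q$ be the odd element given by $L_q:F\to E$. Let $Y$ act by $R_i$ on $E$ and by $R_i-tL_i$ on $F$. Let $\mathfrak{sp}(1)$ act by left multiplication on $E$ and by zero on $F$. Then
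$$(t^2-1)Q_q^2=|q|^2Y-tL_{qi\bar q}|_E,\qquad [Y,Q_q]=tQ_{qi}.$$
Hence
$$\mathfrak g_t=\mathfrak{sp}(1)\oplus\mathbb RY\oplus\{Q_q:q\in\mathbb H\}$$
is a subalgebra. The eigenvalues of $Y$ are $\pm i$ on $E$ and $\pm i(1\pm t)$ on $F$, so $t$ is an invariant.

**The algebra $\mathfrak d$.** Let $E=\mathbb H$ and $F=\operatorname{Im}\mathbb H\otimes\mathbb R^2$. The odd part of $\mathfrak d$ is spanned by the maps
$$v\otimes w\mapsto\lambda(w)\,qv,\qquad q\in\mathbb H,\quad\lambda\in(\mathbb R^2)^*.$$
Over $\mathbb C$ we have $F=\odot^2B\otimes B'$, where $B'$ is a third symplectic plane, and
$$M=B\otimes B'\subset B\otimes F=(B\oplus\odot^3B)\otimes B'.$$
Let $\mathfrak s$ be $\mathfrak{sl}(B)$ acting on both $E$ and $F$. The expression in (3) is equivariant under $\mathfrak s\oplus\mathfrak{sl}(B')$, and $\Lambda^3M\simeq M$. Hence (3) holds.

Since $\Lambda^2M=\odot^2B\oplus\odot^2B'$, the space $[M,M]$ lies in the sum of $\mathfrak{sl}(B')$ and the two copies of $\mathfrak{sl}(B)$ acting on $E$ and on $F$. It preserves $M$, so it lies in $\mathfrak s\oplus\mathfrak{sl}(B')$. Equality follows from (4), because $M$ is non-degenerate.

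For the standard Cartan elements of the three copies of $\mathfrak{sl}(2)$, the numbers $\operatorname{str}H^2$ are $4,-12,-6$. Their inverses are proportional to $3,-1,-2$, so we obtain $D(2,1;2)$.

**A representation of $\mathfrak{osp}(3|2)$.** In signature $(2,2)$ take $F=\odot^3B$ and $M=\odot^2B\subset B\otimes F=\odot^2B\oplus\odot^4B$. Now $\Lambda^3M$ is trivial, so (3) holds. As above, $[M,M]=\mathfrak s$. We get a real form of $\mathfrak{osp}(3|2)$, and the numbers $\operatorname{str}H^2$ are $4,-16$.

The last two complex representations are known. With reversed parity they appear in contact gradings of $F(4)$ and $G(3)$; see [ST, KST].

**Proposition 4.2.** *All these algebras are irreducible non-symmetric Berger superalgebras.*

*Proof.* The even part is irreducible on $E$, and $\mathfrak g_{\bar1}E=F$. This implies irreducibility. The highest root vector of $\mathfrak{sl}(A)$ has the form $e=x_1x_2$ with $x_i\in E$. Hence $e^2\in\mathcal R(\mathfrak g)$ and $x_1\otimes e^2\in\mathcal R^\nabla(\mathfrak g)$. The ideal generated by $e$ is $\mathfrak g$. $\Box$

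## 5. Representations with $\mathcal P(\mathfrak n_E)\ne0$ or $\mathcal P(\mathfrak n_F)\ne0$

Call $\mathfrak g_{\bar1}$ *classical* if it is the odd part of $\mathfrak{osp}(V)$, of some $\mathfrak u(r|s_1,s_2)$, or of some $\mathfrak{hosp}(r|k)$.

**Lemma 5.1.** *A Berger superalgebra with classical odd part is one of the entries 1–5. The odd part is classical in each of the following situations.*

**(U)** *$W=U\oplus\bar U$ and $\mathfrak g_{\bar1}=U\otimes L\oplus\bar U\otimes\bar L$, where $U$ and $L\subset W'$ are isotropic.*

**(H)** *$W=A\otimes B$ with a product form, where $B$ is a symplectic plane, and $\mathfrak g_{\bar1}=A\otimes M$, where $M\subset\operatorname{Hom}(B,W')$ and $M(b)$ is isotropic for each $b\in B$.*

*Proof.* In case (U) we have $W'=L+\bar L$. The sum is direct because $L$ is isotropic, and we obtain the required complex structure.

In case (H), the product of $m(b)$ and $m'(b')$ has the form $\epsilon(b,b')\beta(m,m')$. Since $M(B)=W'$, the form $\beta$ is non-degenerate and $M\otimes B\to W'$ is an isomorphism. Thus $V=(A\oplus M)\otimes B$, and $\mathfrak g_{\bar1}$ is the odd part of the centralizer of $\mathfrak{sl}(B)$. The real form of $\mathfrak{sl}(B)$ is compact, since it acts faithfully on $E$.

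The algebra $\mathfrak g$ normalizes $\mathfrak g_{\bar1}+[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]$ and its even commutant. So, if its odd part is classical, it is $\mathfrak{osp}(V)$, or lies between $\mathfrak{su}$ and $\mathfrak u$, or lies between $\mathfrak{hosp}$ and $\mathfrak{hosp}\oplus\mathfrak{sp}(1)$. Two cases must be excluded.

The algebra $\mathfrak{su}(1|1)$ is spanned by $x\xi$, $\bar x\bar\xi$ and $x\bar x+c\xi\bar\xi$ with $c\ne0$. The four basis elements of its symmetric square remain independent in $\mathcal A$, so it has no curvature tensors.

For $\mathfrak{hosp}\oplus\mathbb RI$, write a curvature tensor as $r+XI+cI^2$, where $r\in\odot^2\mathfrak{hosp}$ and $X\in\mathfrak{hosp}$. Decompose its image in $\mathcal A^4$ under $\mathfrak{sp}(1)$. The components of highest weights 4 and 2 give $c=0$ and $XI=0$. Since $I_F\ne0$, the element $I$ is not a zero divisor. Thus $X=0$, and the algebra is not Berger. $\Box$

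**Lemma 5.2.** *Suppose that $\dim E=2$ and that the complexification of $\mathfrak g_{\bar1}$ contains $x\ell\ne0$ with $x\in E$ isotropic. Then $\mathfrak g_{\bar1}$ is classical.*

*Proof.* The space $L=\{\ell:x\ell\in\mathfrak g_{\bar1}\}$ is $\mathfrak g_{\bar0}$-invariant, and $L+\bar L=F$ by Lemma 2.4. By (1), the quadrics in $L\bar L$ preserve $L$. Hence either $L=F$ and $\mathfrak g=\mathfrak{osp}(V)$, or $L$ is isotropic.

In the second case let $x\bar\ell+\bar x\ell'\in\mathfrak g_{\bar1}$ with $\ell,\ell'\in L$. Its bracket with $x\ell''$ has $F$-component proportional to $\ell'\ell''$, and this must preserve $\bar L$. So $\ell'=0$, and then $\ell=0$. This is situation (U). $\Box$

**Proposition 5.3.** *If $\mathfrak g$ is a Berger superalgebra and $\mathcal P(\mathfrak n_W)\ne0$, then $\mathfrak g$ is in Table 1.*

**Proof.** Let $\mathfrak a$ be the ideal of $\mathfrak g_{\bar0}$ spanned by the values of $\mathcal P(\mathfrak n_W)$. Decompose the complexification of $W$ into orthogonally indecomposable $\mathfrak a$-modules $W_i$. By Lemma 2.2, $\mathfrak a=\bigoplus\mathfrak a_i$, where $\mathfrak a_i$ acts only on $W_i$.

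If $\mathfrak a_i\ne0$, it is an ideal of $\mathfrak g_{\bar0}$, so $W_i=\mathfrak a_iW$ is $\mathfrak g_{\bar0}$-invariant. Conjugation permutes these spaces. Positivity of the metric, or of $Z_F$, excludes $W_i\perp\bar W_i$. Thus $W_i$ is real. Lemma 2.4, applied to $[\mathfrak a_i,\mathfrak g_{\bar1}]$, gives $W_i=W$.

Since $\mathfrak aW'=0$, the space $\mathfrak g_{\bar1}\subset W\otimes W'$ is a module over the associative algebra generated by $\mathfrak a|_W$. There are three possibilities.

* The complex $\mathfrak a$-module $W$ is irreducible. Then $\mathfrak g_{\bar1}=W\otimes W'$.
* $W=U\oplus\bar U$ with isotropic, irreducible, non-isomorphic summands. Then $\mathfrak g_{\bar1}=U\otimes L\oplus\bar U\otimes\bar L$. The brackets $[u\ell,u'\ell']$ must preserve $\bar U$. Hence $L$ is isotropic and (U) holds, unless $W=E$ and $\dim E=2$. In that case Lemma 5.2 applies.
* $W=A\otimes B$, where $A$ is irreducible and $B$ is a symplectic plane. Then $\mathfrak g_{\bar1}=A\otimes M$ and $\mathfrak g_{\bar0}|_W\subset\mathfrak a\oplus\mathfrak{sl}(B)$. Suppose that some $M(b)$ is not isotropic. The $\odot^2B$-component of (1) shows that all tensors $a\wedge a'$ (if $W=E$), or all $a\odot a'$ (if $W=F$), are proportional to the invariant form on $A$. This forces $W=E$ and $\dim A=2$.

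It remains to consider $\dim E=4$ with
$$\mathfrak g=\mathfrak{sl}(A)\oplus\mathfrak l\oplus(A\otimes M),\qquad \mathfrak l\subset\mathfrak{sl}(B)\oplus\mathfrak{sp}(F),\qquad M(B)=F.$$
Assume that $\mathfrak g_{\bar1}$ is not classical. Then $M\ne B\otimes F$ and $\pi(M,M)\ne0$. Since $A$ is quaternionic and $A\otimes M$ is real, $M$ is quaternionic. In particular, $\dim M$ is even.

*Step 1. The space $M_0=\{m\in M:\pi(m,M)=0\}$ is zero.*

Otherwise Lemma 2.4 gives $M_0(B)=F$. As in (H), we get $F=M_0\otimes B$, so $B\otimes F=M_0\oplus\mathfrak{sl}(B)M_0$. By the definition of $M_0$, the second summand is orthogonal to $M$. Hence $M=M_0$, a contradiction.

The space $\pi(M,M)$ is the complexification of a subalgebra of $\mathfrak{sp}(1)$. Its dimension is therefore 3 or 1.

*Step 2. If $\pi(M,M)=\mathfrak{sl}(B)$, then $\mathfrak g=\mathfrak d$.*

Let $\mathfrak s\subset\mathfrak l$ be the simple ideal that maps onto $\mathfrak{sl}(B)$. By (4),
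$$(Xm,m')=\kappa\operatorname{tr}_B(X\pi(m,m')),\qquad X\in\mathfrak s,$$
where $\kappa=0$ exactly when the supertrace form vanishes on $\mathfrak s$.

Suppose that $\kappa=0$. Then $\operatorname{tr}_FH^2=4$ for the standard Cartan element of $\mathfrak s$. So $F=(B\otimes F_1)\oplus F_0$, where $F_0,F_1$ are trivial modules and $\dim F_1=2$. By Lemma 2.4, $M$ has no component in $B\otimes F_0$. The space $\mathfrak sM$ is non-zero, since $\pi$ is onto, and it has even dimension. It must be $\odot^2B\otimes F_1$, which is non-degenerate. This contradicts $(\mathfrak sM,M)=0$.

Thus $\kappa\ne0$. By Step 1, $M$ is non-degenerate and has no trivial $\mathfrak s$-components. Write $\pi=\sum\pi_iJ_i$ in a basis of $\mathfrak{sl}(B)$. The forms $\pi_i$ span the image of $\mathfrak s$ in $\mathfrak{so}(M)$. For $0\ne\nu\in M^\perp$, condition (3) reads
$$\sum\pi_i\wedge(J_i\cdot,\nu)|_M=0.$$
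This relation is non-trivial because $\mathfrak{gl}(B)M=B\otimes F$. Hence $\mathcal P(\mathfrak s|_M)\ne0$, and $M$ is orthogonally indecomposable by Lemma 2.2. As its dimension is even, $M=U\oplus U$ with $U=\odot^jB$ and $j$ odd.

A non-zero element of $\mathcal P(\mathfrak s|_M)$ gives a cubic form whose first derivatives lie in $\mathfrak s\subset\odot^2U$. This cubic depends on $d\le3$ linear forms, where $d$ is the dimension of the span of its derivatives. Non-zero elements of $\mathfrak s$ have rank at least $j$, so $j\le d$. If $j=3$, all of $\mathfrak s$ maps $U$ into a three-dimensional subspace, which is impossible. Therefore $M=B\otimes B'$ with $\dim B'=2$.

Now $F$ is a quotient of $B\otimes M$. Thus $F=(\odot^2B\otimes F_2)\oplus F_0$, where each of the symplectic spaces $F_0,F_2$ is zero or a copy of $B'$. If both are non-zero, then for a basis $w,w'$ of $B'$ the quadric $\mu(bw,bw')$ has a non-zero mixed component, proportional to $(b^2w_2)w_0'-w_0(b^2w_2')$. But $\mathfrak l$ preserves the $\mathfrak s$-isotypic components. If $F_2=0$, then $M=B\otimes F$. So $F=\odot^2B\otimes B'$. It follows that $\mathfrak l\subset\mathfrak s\oplus\mathfrak{sl}(B')$ and $\mathfrak g=\mathfrak d$.

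*Step 3. If $\pi(M,M)=\mathbb CJ$, then $\mathfrak g=\mathfrak g_t\oplus\mathfrak n_F$ as a vector space.*

Write $\pi=\pi_1J$. The form $\pi_1$ is non-degenerate by Step 1. If $JM\subset M$, the eigenspaces of $J$ give situation (U). Otherwise $J$ induces a non-zero map $\tilde J:M\to(B\otimes F)/M$. Condition (3) says that $\pi_1\wedge\tilde J=0$, so $\dim M=2$.

In real terms, $E=\mathbb H$ and $\mathfrak g_{\bar1}=\{L_qT:q\in\mathbb H\}$ for an injective map $T:F\to\mathbb H$. If $\dim F=2$, we may take $T(F)$ to be a subfield $\mathbb C$, and then $\mathfrak g_{\bar1}=\operatorname{Hom}_{\mathbb C}(\mathbb C,\mathbb H)$ is classical. So $T$ identifies $F$ with $\mathbb H$.

Every 2-form on $\mathbb H$ is $\langle u\xi+\xi v,\eta\rangle$ with imaginary $u,v$. Here $v\ne0$ because $\pi\ne0$. After rotations and rescaling we may take $v=i$ and $u=ti$, where $t\ge0$ and $t\ne1$. Thus $\mathfrak g_t\subset\mathfrak g$.

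An even element preserving $\mathfrak g_{\bar1}$ acts by $L_a+R_b$ on $E$ and by $L_c+R_b$ on $F$, where $a,b,c$ are imaginary and $[b,v]=[c,u]=0$. Hence $\mathfrak g=\mathfrak g_t\oplus\mathfrak n_F$, and $\mathfrak g_t$ is an ideal. Either $\dim\mathfrak n_F\le1$, or $t=0$ and $\mathfrak n_F$ is spanned by the three algebraically independent components of the Hopf map. In both cases $\mathcal R(\mathfrak n_F)=0$.

*Step 4. In Step 3, $\mathfrak n_F=0$.*

Decompose the even part of $\mathcal R(\mathfrak g)$ under $\mathfrak{sl}(A)$. The component of type $\odot^4A$ lies in $\odot^2\mathfrak{sl}(A)$.

A highest vector of type $\odot^2A$ has the form $eX+(am)(am')$, with $X\in\mathfrak l$. Its image in $\Lambda^2E\otimes\odot^2F$ vanishes, so $X_F$ is proportional to $\mu(m,m')$, and hence to $Y_F$. Thus $X\in\mathbb CY$.

Consider an invariant curvature tensor, with component $r\in\odot^2\mathfrak l$. Let $\mathfrak{sl}(B)$ act diagonally on $E=A\otimes B$ and $F=M\otimes B$. It acts on the algebra $\mathcal A$ and fixes $\mathfrak g_{\bar1}$ pointwise. The Bianchi identity expresses $Y_E\cdot(\partial r/\partial Y)_F$ as a sum of products of odd elements, so this tensor is $\mathfrak{sl}(B)$-invariant. The line $\mathbb CY_E$ is not invariant. Hence $\partial r/\partial Y=0$ and $r\in\mathcal R(\mathfrak n_F)=0$.

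All even curvature tensors therefore lie in $\odot^2\mathfrak g_t$. The contractions of $\mathcal R(\mathfrak g)$ with $(\mathfrak g/\mathfrak g_t)^*$ then span a purely odd ideal, which is zero by Lemma 2.3. So $\mathcal R(\mathfrak g)=\mathcal R(\mathfrak g_t)$. Since $\mathfrak g$ is Berger, $\mathfrak g=\mathfrak g_t$. $\Box$

## 6. Proof of the classification

By Section 5, the implication $2\Rightarrow3$ follows from the next proposition.

**Proposition 6.1.** *Suppose that $\mathcal R^\nabla(\mathfrak g)\ne0$ and $\mathcal P(\mathfrak n_E)=\mathcal P(\mathfrak n_F)=0$. Then the assumptions of Lemma 5.2 hold.*

We keep these hypotheses throughout the section. Let $K$ be the projection of $\mathcal R(\mathfrak g)$ to $\odot^2\mathfrak g_{\bar0}$. The restrictions of $r\in K$ satisfy
$$r_E\in\mathcal R(\mathfrak h),\qquad r_F\in\mathcal R(\mathfrak k).$$
The contractions of $\mathcal R^\nabla(\mathfrak g)$ with vectors span a non-zero submodule of $\mathcal R(\mathfrak g)$. By Lemma 2.5, some homogeneous $S\in\mathcal R^\nabla(\mathfrak g)$ has a component
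$$0\ne\sigma\in W\otimes K,\tag{5}$$
where $W$ is $E$ or $F$ according to the parity of $S$.

**Lemma 6.2.** *There is an odd $R=\sum X_aQ_a\in\mathcal R(\mathfrak g)$ such that both $\sum(X_a)_E\otimes Q_a$ and $\sum(X_a)_F\otimes Q_a$ are non-zero. The $\mathfrak g_{\bar0}$-modules $E$ and $F$ are irreducible.*

*Proof.* Suppose that there are no odd curvature tensors. Contracting the last factor of $S$ with a suitable element of $\mathfrak g_{\bar0}^*$ then gives a non-zero element of $\mathcal P(\mathfrak g)\cap(W\otimes\mathfrak g_{\bar0})=\mathcal P(\mathfrak n_W)$, a contradiction.

Let $R\ne0$ be odd. The two displayed tensors belong to $\mathcal P(\mathfrak h)\otimes F$ and $\mathcal P(\mathfrak k)\otimes E$. If one vanishes, the other gives a non-zero element of $\mathcal P(\mathfrak n_F)$ or $\mathcal P(\mathfrak n_E)$. So neither vanishes.

Given an orthogonal invariant decomposition of $E$ or $F$, apply Lemma 2.2 to the corresponding tensor. Some non-zero combination of the $Q_a$ is supported on one summand. Lemma 2.4 now gives irreducibility. $\Box$

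In particular, $\mathfrak h\ne0$ and $\dim E\ge2$.

**Lemma 6.3.** *Proposition 6.1 holds if $\dim E=2$.*

*Proof.* Let $x,\bar x$ be an isotropic basis, and suppose that $\mathfrak g_{\bar1}\cap(x\otimes F)=0$. Then $\mathfrak n_E=0$ and $\mathfrak g_{\bar0}=\mathfrak n_F\oplus\mathbb RC$, where $C$ is central and $C_E,C_F\ne0$. The eigenspaces $U,\bar U$ of $C_F$ are irreducible $\mathfrak n_F$-modules.

Every eigenvector of $C$ in $\mathfrak g_{\bar1}$ has both an $x$-component and an $\bar x$-component. After interchanging $U,\bar U$ if necessary, this gives
$$\mathfrak g_{\bar1}=\{\bar xu+x\,\tau u:u\in U\}$$
for an $\mathfrak n_F$-isomorphism $\tau:U\to\bar U$.

The invariant form $\omega(u,\tau u')$ is symmetric or skew-symmetric. Under $U\bar U\simeq U\otimes U$, the element $C_F$ has the symmetry of this form, and the elements of $\mathfrak n_F$ have the opposite symmetry. Write the tensor of Lemma 6.2 as $CQ_0+\sum X_aQ_a$, with $X_a\in\mathfrak n_F$ and $Q_a=\bar xu_a+x\tau u_a$. In $\odot F$ we get
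$$C_Fu_0+\sum X_au_a=0,\qquad C_F\,\tau u_0+\sum X_a\,\tau u_a=0.$$
The automorphism interchanging $u$ and $\tau u$ turns the second relation into $C_Fu_0-\sum X_au_a=0$. Hence $u_0=0$, contrary to Lemma 6.2. $\Box$

From now on $\dim E\ge3$, and we seek a contradiction. The main step is to exclude trace-free Ricci tensors.

**Lemma 6.4.** *Let $\mathfrak h=\mathfrak{so}(n)$, $n\ge5$, or $\mathfrak h=\mathfrak u(n)$, $n\ge2$, in the standard representation. No irreducible component of $K$ restricts onto the trace-free Ricci component of $\mathcal R(\mathfrak h)$.*

*Proof.* Suppose that $K_1$ is such a component. Let $\mathfrak s\subset\mathfrak g_{\bar0}$ be the simple ideal mapping onto $\mathfrak{so}(n)$ or $\mathfrak{su}(n)$. Then $K_1\subset\odot^2\mathfrak s\oplus\mathfrak s\cdot\mathfrak z$. The ideal $\mathfrak s$ acts non-trivially on $F$, since $\mathcal R(\mathfrak n_E)=0$.

Let $e,H,f$ be the $\mathfrak{sl}(2)$-triple of its highest root $\theta$. Grade all spaces by the eigenvalues of $H$. We have $E=E_{-1}\oplus E_0\oplus E_1$ with $\dim E_1=2$. We first prove that
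$$F=F_{-1}\oplus F_0\oplus F_1.\tag{6}$$

*The case $\dim E>4$.* The algebra $\mathfrak s\oplus\mathfrak z$ lies in a compact subalgebra of $\mathfrak{sp}(F)$. So $F=U\oplus\bar U$ with invariant isotropic summands and a definite Hermitian form on $U$. Let $u\in U$ have weight $\nu$. At $u+\bar u$, the quadrics of root vectors vanish, while those of Cartan elements are given by a non-zero multiple of $\nu$. Thus every zero-weight $r\in K_1$, viewed as a quadratic form, vanishes on all weights of $F$.

The $\odot^2\mathfrak s$-components of $K_1$ are the forms $X\mapsto\operatorname{tr}_E(TX^2)$, where $T$ is trace-free and symmetric, respectively Hermitian. Take for $T$ the trace-free part of $H^2$. Then $r(\theta)\ne0$, so $r$ cannot vanish at three points of a $\theta$-string. This proves (6).

*The case $\mathfrak h=\mathfrak u(2)$.* Here $K_1$ contains $eC$, where $C\in\mathfrak z$ and $C_E\ne0$. As $e_F\ne0$, we have $C_F=0$. Write $E=A\otimes B$, with $\mathfrak s$ acting on $A$ and with $b,\bar b$ eigenvectors of $C$. Then
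$$\mathfrak g_{\bar1}=b\otimes L_+\oplus\bar b\otimes L_-,\qquad L_\pm\subset A\otimes F\simeq\operatorname{Hom}(A,F).$$

Suppose that (6) fails. By Lemma 6.2, $F=\odot^jA\otimes F'$ with $j\ge2$. Also $\dim F'\ge2$, because $\mathfrak s$ is compact. Non-zero elements of $\mathfrak k$ have the form $X\otimes1+1\otimes X'$, with $X\in\mathfrak s$. Their rank is at least $j+1$ if $X=0$. It is at least $j\dim F'$ otherwise, since $X$ has a cyclic vector on $\odot^jA$. Hence $\mathfrak g_{\bar1}$ contains no decomposable element $x\xi\ne0$, since its bracket with the conjugate element would have rank at most 2 on $F$.

Let $\ell_c$ be a basis of $L_+$. The vectors $\ell_c(a)$ are therefore independent for every $a\ne0$. Lift $eC$ to a curvature tensor of $C$-weight zero. Its Bianchi identity gives
$$C_Ee_F=\sum_c(b\ell_c)(\bar b\ell_c'),\qquad \ell_c'\in L_-.$$
Equivalently, $\sum\ell_c(a)\ell_c'(a)=0$ for all $a$, and $e_F$ is a non-zero multiple of $\sum\mu(\ell_c,\ell_c')$. Here we use the notation of Section 4 with $A$ and $B$ interchanged.

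The first relation implies $\ell_c'(a)=\sum\gamma_{cd}(a)\ell_d(a)$ for a unique skew matrix $\gamma(a)$. This matrix is regular on $\mathbb P(A)$, and hence constant. Consequently $e_F\in\mu(L,L)$, where $L=L_+\cap L_-$.

We have $B\otimes L\subset\mathfrak g_{\bar1}$. Since $b^2\notin\mathfrak h$, formula (2) gives $(L,L)=0$. It also gives $e\in[L,L]$, because $\mathfrak n_E\cap\mathfrak{sl}(A)=0$. The space $L$ is $f$-invariant, so (4) yields $\operatorname{str}(fe)=0$. Hence $\operatorname{tr}_FH^2=\operatorname{tr}_EH^2=4$, which contradicts $j\ge2$. This proves (6) in both cases.

Now take $r\in K_1$ of weight $\theta$. In a standard isotropic basis, respectively in matrix units, $r_E$ is
$$\sum_j(x_1x_j)\odot(x_2x_{-j}),\qquad\text{respectively}\qquad \sum_j(e_{1j}\odot e_{jn}+e_{1n}\odot e_{jj}).$$
Thus $r$ is the sum of $eX$ and products of elements of degree 1, where $X$ is a Cartan element that is invertible on $E_1$.

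Lift $r$ to a curvature tensor of degree 2. Consider the component of its Bianchi identity in $E_1E_{-1}\odot^2F$. By (6), it expresses $X|_{E_1}\,e_F$ as a sum of products in which one factor is an odd element of degree 2. Such elements lie in $E_1\otimes F_1$. Over the fraction field of $\odot F$, the matrix $X|_{E_1}\,e_F$ has rank 2. So there are odd elements of degree 2,
$$Q=y_1\xi_1+y_2\xi_2,\qquad Q'=y_1\xi_1'+y_2\xi_2',\qquad \xi_1\xi_2'-\xi_2\xi_1'\ne0,$$
where $y_1,y_2$ is a basis of $E_1$.

As operators, $QQ'=Q'Q=0$. The degree 2 part of $\mathfrak g_{\bar0}$ is $\mathbb Ce$, so
$$[Q,[f,Q']]=QfQ'-Q'fQ=ce.$$
Multiply by $f$ and take the *ordinary* trace on $V$. The middle expression gives zero, while $\operatorname{tr}(fe)>0$. Hence $c=0$. But by (1), the $F$-component of the left side is
$$\langle y_1,fy_2\rangle(\xi_1\xi_2'-\xi_2\xi_1')\ne0.$$
This contradiction proves the lemma. $\Box$

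**Lemma 6.5.** *Every non-trivial irreducible component of $K$ lies in $\mathfrak n_E\cdot\mathfrak n_F$.*

*Proof.* Let $r$ be its highest vector. We must show that $r_E=r_F=0$.

Suppose that $r_E\ne0$. By Theorem 2.1 and Lemma 6.4, either $r=e^2$, or $\mathfrak h=\mathfrak{so}(4)$ and $r=ee'$ for its two simple ideals. Since $\odot F$ is an integral domain, one factor acts trivially on $F$. In either case $\mathcal R(\mathfrak n_E)\ne0$, a contradiction.

Suppose that $r_E=0$ and $r_F\ne0$. Then $r$ is not a product of two elements. Hence $r=r'+eC$, where $0\ne r'\in\odot^2\mathfrak s$ for a simple ideal $\mathfrak s$ with highest root vector $e$, and $C\in\mathfrak z$. From $r_E=0$ we get $\mathfrak s\subset\mathfrak n_F$. From $\mathcal R(\mathfrak n_F)=0$ we then get $C_F\ne0$.

The coefficient of $e$ in $r$ is $X=C+X'$, where $X'$ is a Cartan element of $\mathfrak s$. For $\xi\in\ker e_F$, the contraction of $r_F$ with $\xi$ lies in $\mathcal P(\mathfrak s)=0$. Therefore $X\xi=0$. So $X$ vanishes on the top weight of every string for the root of $e$. Since $F$ is self-dual, it also vanishes on the bottom weight, and hence on the whole string. Thus $X_F=0$. This is impossible because $C_F$ is non-zero and central. $\Box$

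**Proof of Proposition 6.1.** Consider $\sigma$ from (5). By Lemma 6.5, its restriction to $W$ is $\sum v_j\otimes c_j$. Here the $c_j$ are the Casimir tensors of the simple ideals of $\mathfrak g_{\bar0}|_W$ and the square of a generator of its center.

The second Bianchi identity gives $v_j\cdot X=0$ in $\mathcal A$ for every $X$ in the corresponding ideal. If $W=F$, then $v_j=0$. If $W=E$, the vectors with this property form a real submodule. It is proper, since $\dim E\ge3$. Again $v_j=0$.

Thus $\sigma\in W\otimes(\mathfrak n_{W'}\cdot\mathfrak g_{\bar0})$. Invariant elements of $\mathfrak n_{W'}\cdot\mathfrak g_{\bar0}$ lie in $\odot^2\mathfrak n_{W'}+(\mathfrak z\cap\mathfrak n_{W'})\cdot\mathfrak z$. If $\mathfrak z\cap\mathfrak n_{W'}\ne0$, then $\mathfrak z=(\mathfrak z\cap\mathfrak n_E)\oplus(\mathfrak z\cap\mathfrak n_F)$, because $\dim\mathfrak z|_{W'}\le1$. Together with Lemma 6.5 this gives
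$$\sigma\in W\otimes(\odot^2\mathfrak n_{W'}\oplus\mathfrak n_E\cdot\mathfrak n_F).$$
The first component lies in $W\otimes\mathcal R(\mathfrak n_{W'})=0$. The contractions of the second with $\mathfrak n_{W'}^*$ lie in $\mathcal P(\mathfrak n_W)=0$. Hence $\sigma=0$, a contradiction. So $\dim E=2$, and Lemma 6.3 applies. $\Box$

## 7. Construction of the metrics

We use a formal super version of Cartan's existence method; compare [Br2]. All formulas follow the sign rule.

Let $\mathcal O$ be the algebra of polynomial functions on $V$. Let $\mathcal W=\bigoplus\mathcal W^k\subset\mathcal O\otimes\mathcal R(\mathfrak g)$ be a real graded $\mathfrak g$-submodule that is closed under differentiation and satisfies $\mathcal W^1\subset\mathcal R^\nabla(\mathfrak g)$. Denote the Spencer differential on $\mathcal W\otimes\Lambda V^*$ by $\delta$, and its cohomology at $\mathcal W^k\otimes\Lambda^jV^*$ by $H^{k,j}(\mathcal W)$. Put $\mathcal B=\delta(\mathcal W^1\otimes V^*)$. For $R,R'\in\mathcal W^0$, let $R\cdot R'$ be the 2-form $(v,w)\mapsto R(v,w)\cdot R'$.

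**Proposition 7.1.** *Suppose that*

**(A)** *$H^{k,2}(\mathcal W)=0$ for $k\ge1$;*

**(B)** *the supersymmetrization of $(R,R')\mapsto R\cdot R'$ takes values in $\mathcal B$.*

*Then, for any even $R_0\in\mathcal W^0$ and $R_1\in\mathcal W^1$, there are a formal coframe and a torsion-free $\mathfrak g$-valued connection form whose curvature and its covariant derivative at the origin are $R_0$ and $R_1$.*

**Proof.** First let $\eta_0$ be a polynomial $\mathcal W^0$-valued 1-form with $d\eta_0\in\mathcal O\otimes\mathcal B$. Using (A), solve $d\eta_k=-\delta\eta_{k+1}$ successively in $\mathcal O\otimes\mathcal W\otimes\Lambda V^*$. The process stops because the polynomial degree decreases. The Poincaré lemma, applied from the last term downwards, shows that $\sum\eta_k$ is $(d+\delta)$-exact. Hence
$$\eta_0=d\rho-\rho'(dx),\qquad \rho\in\mathcal O\otimes\mathcal W^0,\quad\rho'\in\mathcal O\otimes\mathcal W^1.\tag{7}$$

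We seek a coframe $\vartheta$, a connection form $\Gamma$, and even functions $R,R'$ with values in $\mathcal W^0,\mathcal W^1$, such that
$$T=d\vartheta+\Gamma\wedge\vartheta,\qquad \Phi=d\Gamma+\tfrac12[\Gamma,\Gamma]-R(\vartheta,\vartheta),\qquad \eta=\nabla R-R'(\vartheta)$$
all vanish. Give degree 1 to the coordinates and their differentials. Start with $\vartheta=dx$, $\Gamma=0$, $R=R_0+R_1(x)$ and $R'=R_1$. Suppose inductively that $T,\Phi,\eta$ have orders at least $k+1,k,k-2$. This holds for $k=2$.

The form $\nabla\eta$ is a sum of the terms $R(\vartheta,\vartheta)\cdot R$ and $\nabla R'\wedge\vartheta$, and of terms of order at least $k$ involving $\Phi$ or $T$. In the coframe $\vartheta$, the first two have coefficients in $\mathcal B$, by (B). So (7) applies to the degree $k-2$ part of $\eta$. Subtracting $\rho,\rho'$ from $R,R'$ raises the order of $\eta$ to $k-1$ and preserves the other two estimates.

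The algebraic Bianchi identities for $\mathcal W^0$ and $\mathcal W^1$ show that $\nabla T=\Phi\wedge\vartheta$, and that $\nabla\Phi$ involves only $\eta(\vartheta,\vartheta)$ and $R(T,\vartheta)$. The leading terms therefore satisfy
$$d\Phi_k=0,\qquad dT_{k+1}=\Phi_k\wedge dx.$$
Write $\Phi_k=d\beta$ and $T_{k+1}-\beta\wedge dx=d\gamma$. Subtracting $\beta$ from $\Gamma$ and $\gamma$ from $\vartheta$ completes the induction step.

For $k=2,3$ the degree $k-2$ part of $\eta$ is already zero. Hence $R_0$ and $R_1$ are never changed. $\Box$

To pass to analytic metrics we use the real form of Ritt's theorem of zeros.

**Lemma 7.2.** *Suppose that a finite system of real polynomial partial differential equations has a formal real solution satisfying finitely many strict polynomial inequalities on its jet at the origin. Then it has a local real analytic solution satisfying the same inequalities.*

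*Proof.* The differential polynomials vanishing on the formal solution form a prime differential ideal. Choose a characteristic set for an orderly Riquier ranking. Its initials and separants are non-zero series on that solution.

Order the fraction field of $\mathbb R[[x]]$. Series with positive constant term are squares, so they are positive. By the Artin–Lang theorem [BCR, §4.1], there are real jets of arbitrarily high order that annihilate the ideal up to that order, satisfy the inequalities, and give non-zero values to the initials and separants.

Near such a jet, the characteristic set can be solved for its leading derivatives and gives a passive orthonomic analytic system [Ri, Ch. IX]. Riquier's theorem [Ri, Ch. VIII] says that this system has a unique analytic solution for any convergent initial data. Use the chosen jet and set the remaining parametric derivatives to zero. The solution is real by uniqueness. $\Box$

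Expand $d\vartheta+\Gamma\wedge\vartheta=0$ in the odd coordinates. This gives a finite polynomial system in the even coordinates. Suppose that $R_1\ne0$ and that the values of $R_0,R_1$ generate $\mathfrak g$. These conditions and the invertibility of $\vartheta$ are ensured by the non-vanishing of suitable polynomials in a finite jet. Lemma 7.2 then gives an analytic metric $\langle\vartheta,\vartheta\rangle$ with holonomy algebra $\mathfrak g$ that is not locally symmetric. The conditions on $R_0,R_1$ are Zariski open, so it suffices to satisfy them over $\mathbb C$.

**Proposition 7.3.** *Each algebra of Section 4 is the holonomy algebra of an analytic metric that is not locally symmetric.*

**Proof.** Put $N=\dim M\in\{2,3,4\}$, and let $a_\pm$ be a weight basis of $A$. Consider the spaces of polynomial functions on $E$
$$\mathcal Z_s=\bigoplus_{k\ge0}\odot^{k+s}A\otimes\odot^kB\ \subset\ \odot E\otimes\odot^sA.$$
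For $s\ge1$, the graded dual of $\mathcal Z_s$ is the $s$-th symmetric power of the cokernel of the generic $2\times2$ matrix. It has a linear free resolution with generators $\odot^sA$, $\odot^{s-1}A\otimes B$ and $\odot^{s-2}A$ [Ei, Theorem A2.10]. The space $\mathcal Z_0$ consists of harmonic polynomials. Hence, for the Spencer complexes on $E$,
$$H^{k,j}(\mathcal Z_s)=0\ \text{ for }k\ge1,\ \text{ except }H^{1,1}(\mathcal Z_0)=\mathbb C;\qquad H^{0,2}(\mathcal Z_4)=\odot^2A.\tag{8}$$

Identify $\odot^4A$ with $\mathcal R(\mathfrak{sl}(A))$. Let $\mathcal W$ be the $\mathfrak g$-module generated by $\mathcal Z_4$. It is real and closed under differentiation, and $\mathcal W^1\subset\mathcal R^\nabla(\mathfrak g)$. Filter it by the number $l$ of odd elements applied.

The highest vectors $P\otimes e^2$, with $P\in\odot^k(a_+\otimes B)$, are killed by $a_+\otimes M$. By the Poincaré–Birkhoff–Witt theorem, $\operatorname{gr}_l\mathcal W$ is generated under $\mathfrak{sl}(A)$ by the highest vectors
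$$(a_-m_1)\cdots(a_-m_l)(P\otimes e^2).\tag{9}$$
It is therefore a quotient of $\Lambda^lM\otimes\mathcal Z_{4-l}$.

In degree $k=0$ this quotient map is an isomorphism. For $N=2$ this is immediate. For $l=1$ the vectors are proportional to $e\,(a_+m)$. For $l=2$ the component quadratic in odd elements is proportional to $(a_+m_1)(a_+m_2)$.

For $N=3,4$ we use Kac's formula [Ka]. If $\Lambda+\rho$ is orthogonal to no isotropic odd root, the finite-dimensional irreducible module of highest weight $\Lambda$ has dimension
$$2^N\prod_{\alpha>0,\ \alpha\text{ even}}\frac{(\Lambda+\rho,\alpha)}{(\rho_{\bar0},\alpha)}.$$
Here $\Lambda=4\varepsilon_A$, where $\varepsilon_A$ is the highest weight of $A$. The squared lengths of $\varepsilon_A,\varepsilon_B,\varepsilon_{B'}$ are the inverses of the numbers $\operatorname{str}H^2$ from Section 4.

* For $\mathfrak d$, the products of $\Lambda+\rho=3\varepsilon_A+\varepsilon_B+\varepsilon_{B'}$ with the positive isotropic roots are $\frac34\pm\frac1{12}\pm\frac16$.
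* For $\mathfrak{osp}(3|2)$, the products of $\Lambda+\rho=\frac72\varepsilon_A+\varepsilon_B$ with them are $\frac78\pm\frac18$.

None vanishes. The dimension is $2^N(5-N/2)=\sum_l\binom Nl(5-l)$, as required.

In $\mathcal O\otimes\operatorname{gr}_l\mathcal W^0$, the vector (9) becomes $P\otimes(a_-m_1)\cdots(a_-m_l)e^2$. Consequently, in every degree,
$$\operatorname{gr}\mathcal W=\bigoplus_{l=0}^N\Lambda^lM\otimes\mathcal Z_{4-l}.$$
Even derivatives act in the usual way, and odd derivatives act by zero. The Spencer complex of $\operatorname{gr}\mathcal W$ is thus the complex on $E$ tensored with $\odot F^*$.

By (8), condition (A) follows, except possibly for $H^{1,2}(\mathcal W)$ when $N=4$. As a $\mathfrak g_{\bar0}$-module, this group is a subquotient of $F^*$. So $\mathfrak{sl}(A)$ acts trivially on it, and hence so does $\mathfrak g$. But $F$ has no trivial components. This proves (A).

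For (B), consider the equivariant map
$$\mathcal W^0\otimes\mathcal W^0\longrightarrow(\mathcal W^0\otimes\Lambda^2V^*)/\mathcal B$$
defined by supersymmetrization. Its domain is generated by $e^2\otimes f^2$, the product of a generating highest vector and a generating lowest vector. On $\odot^4A\otimes\odot^4A$ it factors through an $\mathfrak{sl}(A)$-map
$$\odot^2(\odot^4A)=\odot^8A\oplus\odot^4A\oplus\mathbb C\longrightarrow H^{0,2}(\mathcal Z_4)=\odot^2A.$$
This map is zero, and (B) follows.

Finally, by (9) with $l=2$, the component of $R_0$ quadratic in odd elements can be any element of $\odot^2A\otimes\Lambda^2M$. Choose it of maximal rank, and add a generic element of $\odot^4A$. For $R_1$ take a non-zero vector (9) with $k=1$ and $l=2$. Its values include $a_+m_1$ and $a_+m_2$. If $N$ is even, the values of $R_0$ already generate $\mathfrak g$. If $N=3$, choose $m_1$ to supply the missing direction of $M$. $\Box$

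**Proposition 7.4.** *The same conclusion holds for the entries 1–5 of Table 1.*

**Proof.** *Entry 1.* The usual Taylor formula in normal coordinates realizes any pair $R_0,R_1$. Take constant non-zero curvature for $R_0$, and $R_1=x\otimes(x\xi)(x\eta)$ with $\xi,\eta$ independent.

*Entries 2 and 3.* Use even complex coordinates $z_j$ and odd complex coordinates $\zeta_\alpha$. Write the flat Kähler potential as $\sum\tau_j+T$, where $\tau_j=|z_j|^2$ and $T$ is its part in the odd coordinates. Normalize the Laplacian by $\Delta\tau_j=1$. Then $\Delta T=-s$ and $\Delta T^2=-2(s-1)T$.

For entry 2, add $T\sum\tau_j+\operatorname{Re}(z_1^3\bar z_1^2)$ to the potential. At the origin the curvature values span the odd part, the Ricci tensor is non-zero, and $\nabla R\ne0$.

For entry 3, add the harmonic polynomial
$$\sum_jc_j\Big(\tau_jT+\frac s4\tau_j^2\Big)+\operatorname{Re}(z_1^3\bar z_2^2),\qquad c_j\ne0,\quad\sum c_j=0,$$
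if $r\ge2$. If $r=1$, add instead
$$\tau_1T+\frac s4\tau_1^2+\frac{T^2}{2(s-1)}+\operatorname{Re}(z_1^3\bar\zeta_1\bar\zeta_2).$$
Since $\Delta$ is surjective on polynomials, terms of degree at least 6 can be added to obtain a formal potential $\Psi$ with $\operatorname{Ber}(\partial\bar\partial\Psi)$ constant. Lemma 7.2 gives an analytic Ricci-flat Kähler metric of the same signature, with $\nabla R\ne0$ and with curvature values spanning the odd part. Its holonomy algebra is contained in $\mathfrak{su}$ by [G1], and hence equals it.

*Entries 4 and 5.* Write $V=U\otimes B$, where $U=A\oplus\Pi M$ is a symplectic superspace and $B$ is a plane. Put $\mathcal W^k=\odot^{k+4}U\otimes\odot^kB$. For entry 5, add to $\mathcal W^0$ the invariant curvature tensor of quaternionic projective superspace.

The Spencer complex in (A) is a complex of polynomial functors of $U$. Its exactness may therefore be checked for purely even $U$. By [We, Theorem 5.1.2], it follows from the vanishing of the higher cohomology of $\Lambda^j(\Omega^1(1)\otimes B)\otimes\mathcal O(4)$ on projective space. This vanishing holds because the bundles $\Omega^a(a+1)$, and hence their tensor products, are 0-regular.

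A quartic $P\in\odot^4U$ gives the curvature tensor $R(ub,u'b')=\epsilon(b,b')\partial_u\partial_{u'}P$. The space $\mathcal B$ contains all forms
$$\epsilon(b,b')(\partial_uT_{u'}+\partial_{u'}T_u),\qquad T:U\to\odot^5U.$$
Taking $T_u=\frac12\{\partial_uP,P\}$ gives $R\cdot R$. Taking $T_u=uP$ gives, up to a factor, the action of the projective curvature tensor on $R$. This proves (B).

Choose $P$ to be the product of non-degenerate elements of $\odot^2A$ and $\Lambda^2M$. Its mixed second derivatives span the odd part. For entry 5 add the projective curvature tensor. Any non-zero even $R_1$ completes the construction. $\Box$

This proves $3\Rightarrow1$ and completes the proof of Theorem 3.1.

## 8. An outlook to indefinite signature

The positivity in Lemma 2.3 is essential. Without it, further irreducible holonomy algebras occur in arbitrarily large dimension.

**Theorem 8.1.** *Each of the following is the irreducible holonomy algebra of an analytic metric that is not locally symmetric:*

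1. *the real form of $\mathfrak{osp}(3|2)$ in $\mathfrak{osp}(2,2|4)$ constructed in Section 4;*
2. *for every even $n\ge4$, the simple Lie superalgebra $\mathfrak{vect}(0|n)\subset\mathfrak{osp}(2^{n-2},2^{n-2}|2^{n-1})$ acting on half-densities.*

**Proof.** The first assertion is contained in Propositions 4.2 and 7.3. The second construction is modelled on the $L^2$ metric on the space of hypersurfaces [MM].

Let $V=\Lambda(\theta_1,\dots,\theta_n)$, with the form $\int uv$ given by the Berezin integral. The algebra $\mathfrak{vect}(0|n)$ preserves this form under the action
$$X\cdot u=X(u)+\tfrac12(\operatorname{div}X)u.$$
A non-zero submodule contains $1$. Taking divergences, it contains all monomials of degree less than $n$. Applying $\theta_1\cdots\theta_n\partial_1$ to $\theta_1$ gives a non-zero multiple of the top monomial. So the representation is irreducible.

Fix a constant metric on $\mathbb R^{0|n}$. Regard $V$ as a supermanifold whose points are even superfunctions $h$. Put
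$$\phi=\tfrac12(\operatorname{grad}h)(h),\qquad \vartheta=e^\phi dh,\qquad X=e^{-\phi}\operatorname{grad}h,$$
where $d$ is the differential on $V$. We use total parity, so $\vartheta$ is odd and $\vartheta^2=0$. Since $d\phi=(\operatorname{grad}h)(dh)$, we obtain
$$d\vartheta=X(\vartheta)\vartheta,\qquad (\vartheta X)\cdot\vartheta=\vartheta X(\vartheta)+\tfrac12X(\vartheta)\vartheta=-\tfrac12X(\vartheta)\vartheta.$$
Thus the metric with orthonormal coframe $\vartheta$ has Levi-Civita connection form $2\vartheta X$, which takes values in $\mathfrak{vect}(0|n)$.

At $h=0$ its curvature is a non-zero multiple of
$$(u,v)\mapsto u\operatorname{grad}v-(-1)^{|u||v|}v\operatorname{grad}u.$$
Taking $u=1$ gives all gradients. Adding $\operatorname{grad}(uv)$ then gives all fields $u\operatorname{grad}v$, and these span $\mathfrak{vect}(0|n)$. So the holonomy algebra is $\mathfrak{vect}(0|n)$. The Euler field acts on this curvature tensor with eigenvalue $n-2\ne0$. Hence the metric is not locally symmetric. $\Box$

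We do not classify the irreducible holonomy algebras in indefinite signature. Our existence results are local, and we do not know whether the algebras $\mathfrak g_t$ and $\mathfrak d$ occur on compact supermanifolds.

## References

[Al] D. V. Alekseevsky, Riemannian spaces with exceptional holonomy groups, *Funct. Anal. Appl.* 2 (1968), 97–105.

[Be] M. Berger, Sur les groupes d'holonomie homogène des variétés à connexion affine et des variétés riemanniennes, *Bull. Soc. Math. France* 83 (1955), 279–330.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[Br1] R. Bryant, Metrics with exceptional holonomy, *Ann. of Math.* 126 (1987), 525–576.

[Br2] R. Bryant, Notes on exterior differential systems, arXiv:1405.3116.

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[G1] A. S. Galaev, Holonomy of supermanifolds, *Abh. Math. Semin. Univ. Hambg.* 79 (2009), 47–78.

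[G2] A. S. Galaev, Irreducible complex skew-Berger algebras, arXiv:0811.2719.

[G3] A. S. Galaev, Irreducible holonomy algebras of odd Riemannian supermanifolds, arXiv:1101.0495.

[G4] A. S. Galaev, Irreducible holonomy algebras of Riemannian supermanifolds, arXiv:0906.5250.

[Ka] V. G. Kac, Representations of classical Lie superalgebras, *Lecture Notes in Math.* 676, Springer, 1978, 597–626.

[KST] B. Kruglikov, A. Santi, D. The, $G(3)$-supergeometry and a supersymmetric extension of the Hilbert–Cartan equation, arXiv:1908.09106.

[Le] T. Leistner, On the classification of Lorentzian holonomy groups, *J. Differential Geom.* 76 (2007), 423–484.

[MM] P. Michor, D. Mumford, Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms, *Doc. Math.* 10 (2005), 217–245.

[Ri] J. F. Ritt, *Differential Algebra*, Amer. Math. Soc., 1950.

[ST] A. Santi, D. The, Exceptionally simple super-PDE for $F(4)$, arXiv:2207.04531.

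[Si] J. Simons, On the transitivity of holonomy systems, *Ann. of Math.* 76 (1962), 213–234.

[We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
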